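\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\sCM}{\underline{\CM}}
\newcommand{\sHom}{\underline{\Hom}}

\title[Triangulations and Cohen-Macaulay modules]
{Triangulations of polygons and Cohen-Macaulay modules:
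a short proof of the theorem of Demonet and Luo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demonet and Luo showed that the frozen Jacobian algebras of the
triangulations of an $n$-gon are the endomorphism algebras of the cluster
tilting Cohen-Macaulay modules over one tiled $K[x]$-order, whose stable
category is the cluster category of type $A_{n-3}$. We give a short proof,
valid over any field, based on the componentwise order on a strip in
$\ZZ^2$. The Jacobian algebra is computed by a diamond argument, the modules
are classified by choosing one vector and one linear form, and the triangle
equivalence comes from one exact sequence. We also obtain the graded version
of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The clusters of a cluster algebra of type $A_{n-3}$ are indexed by the
triangulations of a polygon $P$ with $n$ vertices \cite{FZ}. The cluster
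category \cite{BMRRT,CCS} accounts for the diagonals of $P$, which become its
indecomposable objects, but not for the sides. Demonet and Luo \cite{DL} found
a Frobenius category in which the sides appear as the projective objects. They
attach to each triangulation $\sigma$ an ice quiver with potential
$(Q_\sigma,W_\sigma,F)$, with the set $F$ of sides frozen, and they study its
frozen Jacobian algebra $\Gamma_\sigma$ (see Definition \ref{def:QP}).

This paper gives a simpler proof of their results. We fix any field $K$ and an
integer $n\ge3$, and we put $R=K[x]$ and $(x^k)=x^kR\subset K(x)$. The
idempotent of an edge $i$ is written $e_i$, and $e_F=\sum_{i\in F}e_i$.

\begin{theorem}[Lemma \ref{lem:basic} and Theorem \ref{thm:order}]
\label{thm:A}
The algebra $\Gamma_\sigma$ is a tiled $R$-order, and $e_F\Gamma_\sigma e_F$
is isomorphic to the Gorenstein tiled $R$-order
\[
\Lambda=\begin{bmatrix}
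R&R&R&\cdots&R&(x^{-1})\\
(x)&R&R&\cdots&R&R\\
(x^2)&(x)&R&\cdots&R&R\\
\vdots&\vdots&\vdots&\ddots&\vdots&\vdots\\
(x^2)&(x^2)&(x^2)&\cdots&R&R\\
(x^2)&(x^2)&(x^2)&\cdots&(x)&R
\end{bmatrix}\subset\Mat_n(K(x)).
\]
\end{theorem}

\begin{theorem}[Theorems \ref{thm:order}, \ref{thm:class}, \ref{thm:ct} and
\ref{thm:cluster}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item For $i\in\sigma$, the $\Lambda$-module $e_F\Gamma_\sigma e_i$ depends,
up to isomorphism, only on the edge $i$. These modules and their sums
$T_\sigma=e_F\Gamma_\sigma$ give bijections
\begin{align*}
\{\text{sides and diagonals}\}&\longleftrightarrow
\{\text{indecomposables of }\CM(\Lambda)\}/{\cong},\\
\{\text{sides}\}&\longleftrightarrow
\{\text{indecomposable projectives of }\CM(\Lambda)\}/{\cong},\\
\{\text{triangulations}\}&\longleftrightarrow
\{\text{basic cluster tilting objects of }\CM(\Lambda)\}/{\cong}.
\end{align*}
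\item We have $\End_\Lambda(T_\sigma)\cong\Gamma_\sigma^{\op}$.
\item The stable category $\sCM(\Lambda)$ is $2$-Calabi-Yau.
\item It is triangle equivalent to the cluster category $\cc(KQ)$ of a quiver
$Q$ of type $A_{n-3}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{thm:graded}]\label{thm:C}
The equivalence above lifts to a triangle equivalence
$\Db(KQ)\cong\sCM^\ZZ(\Lambda)$, and every $T_\sigma$ lifts to a tilting
object of $\sCM^\ZZ(\Lambda)$.
\end{theorem}

These are Theorems 1.1, 1.3 and 1.5 of \cite{DL}, where $K$ is assumed to be
perfect in Theorem \ref{thm:B}(4). We lift the edges of $P$ to the strip
$\{(a,b)\in\ZZ^2\mid a<b<a+n\}$. Inclusions, intersections and sums of rank
one modules then become inequalities, minima and maxima, and each of the three
long steps of \cite{DL} has a short replacement.
\begin{itemize}
\item In \cite{DL}, the algebra $\Gamma_\sigma$ is found by induction on $n$,
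invariance under flips and a formula for minimal path lengths. We use only that
at most two arrows leave a vertex, and that the relations reconcile these two
choices (Proposition \ref{prop:paths}).
\item In \cite{DL}, modules are classified by a simultaneous reduction of
polynomial matrices. We write down a rank one summand directly
(Lemma \ref{lem:split}).
\item In \cite{DL}, the Calabi-Yau property is proved using Auslander-Reiten
duality, the Nakayama automorphism and matrix factorizations, and the
recognition theorem of Keller and Reiten \cite{KR} is then applied. We
construct the equivalence from the exact sequence \eqref{eq:four}. The
Calabi-Yau property is then a consequence.
\end{itemize}
No result of \cite{DL} is used. Apart from standard homological algebra and
tilting theory, we rely on Buchweitz's description of the stable category and
on the general facts about cluster categories recalled in Theorem
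\ref{thm:univ}.

Several parts of these theorems have been generalized. Jensen, King and Su
\cite{JKS} treat all Grassmannians; over the completion of $R$ they obtain
finite type from a covering poset and Kleiner's criterion. Baur, King and Marsh
\cite{BKM} prove the analogue of Theorem \ref{thm:B}(2) for Postnikov diagrams
by an analysis of strands; see also \cite{An,Pr}. Hanihara and Iyama \cite{HI}
identify the stable Grassmannian categories with generalized cluster
categories by lifting Auslander-Reiten duality to dg enhancements. In view of
their work, we claim no priority for removing the hypothesis on $K$. Tilting
objects for non-negatively graded Gorenstein tiled orders are given by Iyama
and Liu \cite{IL}.

Our tools also have precedents. The strip is the usual picture of the
Auslander-Reiten quiver in type $A$, and it labels the graded modules in
\cite[Section 4]{DL}. The link between tiled orders and posets is classical
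\cite[Chapter 13]{Si}. The induction in Proposition \ref{prop:paths} is that of
Newman's diamond lemma \cite{Ne}. The idea of proving an equivalence through the
universal property of an orbit category is taken from Van den Bergh's appendix
to \cite{KR} and from \cite{Am,AIR}.

\section{Ice quivers with potential associated with triangulations}

In this section, we attach a $\Lambda$-module to each point of the strip and
show that the paths of $Q_\sigma$, up to the relations, form a basis of the
morphisms between these modules. Modules are left modules, and paths are
composed from left to right.

\subsection{Frozen Jacobian algebras}
Let $P_a$, with $a\in\ZZ$ read modulo $n$, be the vertices of the convex
polygon $P$ in counterclockwise order. An \emph{edge} is a side or a diagonal.
A \emph{triangulation} is a maximal set $\sigma$ of pairwise non-crossing
edges. It consists of the set $F$ of sides and of $n-3$ diagonals. For
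$1\le j\le n$, the side $P_jP_{j+1}$ is called $j$.

\begin{definition}[\cite{DL}]\label{def:QP}
The quiver $Q_\sigma$ has vertex set $\sigma$. For each $P_a$, list the edges
of $\sigma$ at $P_a$ counterclockwise as
$i_1=P_aP_{a+1},\,i_2,\dots,\,i_r=P_aP_{a-1}$. There are \emph{internal} arrows
$i_1\to i_2\to\dots\to i_r$. If $r\ge3$, there is also an \emph{external} arrow
$i_r\to i_1$, which closes a \emph{big cycle}. We say that these arrows
\emph{turn about} $P_a$. The three internal arrows in a triangle of $\sigma$
form a \emph{cyclic triangle}. The potential $W_\sigma$ is the sum of the
cyclic triangles minus the sum of the big cycles, and
\[
\Gamma_\sigma=KQ_\sigma/\langle\partial_\alpha W_\sigma\mid
\alpha\text{ is an arrow with an end outside }F\rangle .
\]
\end{definition}

An arrow $\alpha$ with an end outside $F$ lies in exactly one cyclic triangle
$p\alpha$ and exactly one big cycle $q\alpha$. Its cyclic derivative is
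$\partial_\alpha W_\sigma=p-q$.

\subsection{Modules arising from edges}
An \emph{$R$-order} is an $R$-algebra which is free of finite rank over $R$. It
is \emph{tiled} if it has the form $((x^{m_{ij}}))_{i,j}$ in a matrix algebra
over $K(x)$, and \emph{Gorenstein} if its $R$-dual is a projective module. We
write $\CM(\Lambda)$ for the category of \emph{Cohen-Macaulay}
$\Lambda$-modules, that is, of those which are free of finite rank over $R$.

Such a module $M$ embeds in $K(x)\otimes_RM$, which is a module over
$\Mat_n(K(x))$. Hence $M$ is a column $[M(1)\ \cdots\ M(n)]^{\mathrm t}$ of
full $R$-lattices in a finite dimensional $K(x)$-vector space. A morphism
$M\to M'$ is a $K(x)$-linear map sending each $M(i)$ into $M'(i)$. Define
$M(i)$ for all $i\in\ZZ$ by $M(i+n)=x^2M(i)$. A column of lattices is stable
under $\Lambda$ if and only if
\begin{equation}\label{eq:chain}
xM(i)\subset M(i+1)\subset M(i)\qquad\text{for all }i\in\ZZ .
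\end{equation}
Indeed, these are the conditions imposed by the entries $(i+1,i)$, $(i,i+1)$,
$(1,n)$ and $(n,1)$ of $\Lambda$, and they imply the remaining ones.

\begin{definition}
Let $S=\{(a,b)\in\ZZ^2\mid a<b<a+n\}$, ordered componentwise. For
$u=(a,b)\in S$, put $gu=(b,a+n)$ and define $M_u\in\CM(\Lambda)$ by
\[
M_u(i)=\bigl(x^{\lceil (i-a)/n\rceil+\lceil (i-b)/n\rceil}\bigr).
\]
\end{definition}

Equivalently, for $k\in\ZZ$,
\begin{equation}\label{eq:mon}
x^{2k}\in M_u(i)\iff i\le a+kn,\qquad x^{2k+1}\in M_u(i)\iff i\le b+kn.
\end{equation}
When $1\le a<b\le n$, the column $M_u$ consists of $a$ entries $R$, then $b-a$
entries $(x)$, then $n-b$ entries $(x^2)$.

The set $S$ is closed under the componentwise minimum $\wedge$ and maximum
$\vee$, and $g$ is an automorphism of the poset $S$ with $u<gu$. We call
$(a,b)$ a \emph{lift} of the edge $P_aP_b$, and we call it a side or a diagonal
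if $P_aP_b$ is one. The lifts of an edge form one $g$-orbit. Write
\[
(a,b)\prec(c,d)\quad\text{if}\quad a<c<b<d<a+n.
\]
Two edges with lifts $u$ and $v$ cross if and only if $g^ku\prec v$ for some
$k$, and this $k$ is then unique.

\begin{lemma}\label{lem:basic}
Let $u,v\in S$.
\begin{enumerate}
\item We have $M_{gu}=x^{-1}M_u$, and $M_{(j,j+1)}$ is the $j$-th column of
$\Lambda$ for $1\le j\le n$. So $M_u$ is projective whenever $u$ is a side.
\item We have $M_u\subset M_v$ if and only if $u\le v$. The space
$\Hom_\Lambda(M_u,M_v)\subset K(x)$ has the form $(x^m)$, and
$\{x^k\mid u\le g^kv\}$ is a $K$-basis of it.
\item The inclusions, with a sign on one of them, form an exact sequence
\[
0\to M_{u\wedge v}\to M_u\oplus M_v\to M_{u\vee v}\to0 .
\]
\item As a left module and as a right module, $\Hom_R(\Lambda,R)$ is isomorphic
to $\Lambda$. In particular, $\Lambda$ is Gorenstein.
\end{enumerate}
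\end{lemma}

\begin{proof}
Part (1) is read off from the definition. The criterion for inclusion and the
equalities $M_u\cap M_v=M_{u\wedge v}$ and $M_u+M_v=M_{u\vee v}$ follow from
\eqref{eq:mon}, and they give (3). A morphism $M_u\to M_v$ is an element
$f\in K(x)$ with $fM_u(i)\subset M_v(i)$ for $1\le i\le n$. These elements form
some $(x^m)$, and $x^k$ is one of them exactly when $M_u\subset M_{g^kv}$. This
proves (2).

The $(i,j)$-entry of $\Lambda$ is $M_{(j,j+1)}(i)$. Since
$-\lceil t/n\rceil=\lceil(1-n-t)/n\rceil$ for $t\in\ZZ$, the $R$-dual of the
$i$-th row of $\Lambda$ is $M_{(i+n-2,\,i+n-1)}$. Summing over $i$ gives (4)
for left modules, and dualizing gives it for right modules.
\end{proof}

\subsection{Frozen Jacobian algebras are tiled orders}
Let $S_\sigma\subset S$ be the set of lifts of the edges of $\sigma$. No two of
its elements satisfy $u\prec v$. We make it into a quiver by lifting each arrow
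$\alpha\colon i\to j$ of $Q_\sigma$ at each lift $u$ of $i$. If $\alpha$ is
external, its lift is $u\to u+(1,1)$. If $\alpha$ is internal, we keep the
coordinate of $u$ about which $\alpha$ turns, and we increase the other one
until we next meet $S_\sigma$. In both cases we arrive at a lift of $j$ which
is strictly larger than $u$, and the construction commutes with $g$.

A path of $Q_\sigma$ lifts uniquely once a lift of its source is chosen. A
cyclic triangle and a big cycle lift respectively to
\begin{gather*}
(a,b)\to(a,c)\to(b,c)\to(b,a+n),\\
(a,a+1)\to\dots\to(a,a+n-1)\to(a+1,a+n).
\end{gather*}
Thus a term of $W_\sigma$, read from any of its vertices, lifts to a path from
$u$ to $gu$. In particular, if the two sides of a relation $p=q$ are lifted
with the same source, then they have the same target.

\begin{proposition}\label{prop:paths}
Let $u,v\in S_\sigma$. There is a path from $u$ to $v$ if and only if $u\le v$,
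and all such paths have the same image in $\Gamma_\sigma$.
\end{proposition}

\begin{proof}
Arrows are strictly increasing, so we only have to treat the case
$u=(a,b)<v=(c,d)$. We use induction on $c+d-a-b$. After applying $g$ to $u$ and
$v$ if necessary, we have $b<a+n-1$. Then $\sigma$ has a triangle with vertices
$a<b<b'$, where $b'<a+n$, and there is an arrow $\beta\colon u\to(a,b')$. At
most one other arrow $\gamma$ leaves $u$, and it turns about $P_b$:
\begin{itemize}
\item if $u$ is a diagonal, then $\sigma$ has a triangle with vertices
$a<a'<b$, and $\gamma$ is $u\to(a',b)$;
\item if $u$ is a side, then $b=a+1$, and $\gamma$ is the external arrow
$u\to(b,b+1)$. It exists exactly when $b'>b+1$, and then $(b,b')$ is a
diagonal.
\end{itemize}

\emph{Existence.} By induction, it is enough to find an arrow from $u$ to an
element $\le v$. If $d\ge b'$, take $\beta$. Suppose that $d<b'$. Then $c>a$,
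since no element of $S_\sigma$ lies strictly between $u$ and $(a,b')$. If $u$
is a side, then $b\le c<d<b'$, so $\gamma$ exists and $(b,b+1)\le v$. If $u$ is
a diagonal, then $c\ge a'$, because otherwise $(a,a')\prec v$. In both cases we
can take $\gamma$.

\emph{Uniqueness.} By induction, two paths from $u$ to $v$ with the same first
arrow have the same image. So suppose that both $\beta$ and $\gamma$ begin
paths to $v$. It is enough to find one path of each kind with the same image.
We have $c>a$ and $d\ge b'>b$.

We may assume that $c\ge b$. This is automatic if $u$ is a side. If $u$ is a
diagonal, then $c\ge b$ or $d\ge a+n$, because $u\not\prec v$. Replacing
$(u,v)$ by $(gu,gv)$, which exchanges the roles of $\beta$ and $\gamma$, turns
the second case into the first.

Now $w=(b,b')$ satisfies $w\le v$. One of $u$ and $w$ is a diagonal, so the
arrow $w\to gu$ gives a relation. This relation equates two paths from $u$ to
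$w$: the one around the triangle, which begins with $\beta$, and the one around
$P_b$, which begins with $\gamma$. We conclude by extending both by the same
path from $w$ to $v$.
\end{proof}

Fix a lift $u_j$ of each edge $j$ of $P$, taking $u_j=(j,j+1)$ for $j\in F$.

\begin{theorem}\label{thm:order}
The algebra $\Gamma_\sigma$ is isomorphic to the tiled $R$-order
\[
\bigl(\Hom_\Lambda(M_{u_i},M_{u_j})\bigr)_{i,j\in\sigma}
=\End_\Lambda\Bigl(\bigoplus_{j\in\sigma}M_{u_j}\Bigr)^{\op}.
\]
This isomorphism identifies $e_F\Gamma_\sigma e_F$ with $\Lambda$, and
$e_F\Gamma_\sigma e_j$ with $M_{u_j}$. In particular,
$T_\sigma\cong\bigoplus_{j\in\sigma}M_{u_j}$ and
$\End_\Lambda(T_\sigma)\cong\Gamma_\sigma^{\op}$.
\end{theorem}

\begin{proof}
A path from $i$ to $j$ lifts to a path from $u_i$ to some $g^ku_j$. Send it to
$x^kE_{ij}$, where $E_{ij}$ is the matrix unit. This respects products and
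relations, so it defines an algebra homomorphism on $\Gamma_\sigma$. By
Proposition \ref{prop:paths}, the space $e_i\Gamma_\sigma e_j$ is spanned by
one element for each $k$ with $u_i\le g^ku_j$. By Lemma \ref{lem:basic}(2),
these elements are sent to a basis of $\Hom_\Lambda(M_{u_i},M_{u_j})$. Hence we
have an isomorphism. For $i\in F$, the module $M_{u_i}$ is the $i$-th column of
$\Lambda$, so $\Hom_\Lambda(M_{u_i},M_{u_j})=M_{u_j}(i)$. The other assertions
follow.
\end{proof}

Here $xe_i$ is represented by any term of $W_\sigma$ passing through $i$, so
the $R$-algebra structure is the one used in \cite{DL}.

\section{Cohen-Macaulay modules over $\Lambda$}

In this section, we show that the $M_u$ are the only indecomposable objects of
$\CM(\Lambda)$. We then compute their stable morphisms and construct the
equivalence with the cluster category.

\subsection{Classification of Cohen-Macaulay modules}

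\begin{lemma}\label{lem:split}
Every nonzero $M\in\CM(\Lambda)$ has a direct summand isomorphic to some $M_u$.
\end{lemma}

\begin{proof}
Let $a$ be the largest integer with $M(a)\not\subset xM(1)$, and let $b$ be the
largest integer with $xM(a)\subset M(b)$. By \eqref{eq:chain} and the equality
$M(n+1)=x^2M(1)$, we have $1\le a<b\le n$. The lattice $L=x^{-1}M(b+1)$
satisfies
\[
xM(1)\subset L\subset M(1)\qquad\text{and}\qquad M(a)\not\subset L .
\]
Choose a $K$-linear form on $M(1)/xM(1)$ which vanishes on the image of $L$ but
not on that of $M(a)$. Using the same coefficients in an $R$-basis of $M(1)$,
lift it to a surjective $R$-linear map $\varphi\colon M(1)\to R$. The ideal
$\varphi(M(a))$ contains $\varphi(x^2M(1))=(x^2)$ and is not contained in
$(x)$, so it equals $R$. Choose $m\in M(a)$ with $\varphi(m)=1$.

Since $m\in M(a)$, $xm\in M(b)$ and $x^2m\in M(n)$, the map $f\mapsto fm$ is a
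morphism $M_{(a,b)}\to M$. Since $\varphi(M(a+1))\subset(x)$ and
$\varphi(M(b+1))=x\varphi(L)\subset(x^2)$, the form $\varphi$ is a morphism
$M\to M_{(a,b)}$. The composite is the identity of $M_{(a,b)}$.
\end{proof}

\begin{theorem}\label{thm:class}
The modules $M_{u_j}$, where $j$ runs over the edges of $P$, are indecomposable
and pairwise non-isomorphic. Every $M\in\CM(\Lambda)$ is a direct sum of copies
of them, with unique multiplicities. The module $M_{u_j}$ is projective if and
only if $j$ is a side.
\end{theorem}

\begin{proof}
The decomposition exists by Lemma \ref{lem:split} and induction on the rank.
By Lemma \ref{lem:basic}(2), we have $\End_\Lambda(M_u)=R$, so $M_u$ is
indecomposable. By the same lemma, every composite $M_u\to M_v\to M_u$ lies in
$(x)$ unless $u\le g^kv\le u$ for some $k$, that is, unless $u$ and $v$ lift
the same edge. Therefore the multiplicity of $M_{u_j}$ in $M$ is the rank of
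the composition pairing
\[
\Hom_\Lambda(M_{u_j},M)\times\Hom_\Lambda(M,M_{u_j})\to R/(x)=K .
\]
The last assertion follows from this uniqueness and from
$\Lambda=\bigoplus_{j\in F}M_{u_j}$.
\end{proof}

\subsection{Extensions and cluster tilting objects}
Lemma \ref{lem:basic}(4) and adjunction give
$\Ext^i_\Lambda(X,\Lambda)\cong\Ext^i_R(X,R)$ for any left or right module $X$.
So $\Lambda$ is \emph{Iwanaga-Gorenstein}, meaning that it is noetherian and of
finite self-injective dimension on both sides, and $\CM(\Lambda)$ consists of
the finitely generated $X$ with $\Ext^{>0}_\Lambda(X,\Lambda)=0$. By \cite{Bu}
(see also \cite[Propositions 1.3 and 1.4]{AIR}), the category $\CM(\Lambda)$ is
therefore Frobenius, and its stable category is
\begin{equation}\label{eq:buch}
\sCM(\Lambda)\cong\Db(\Lambda)/\per\Lambda,
\end{equation}
the quotient of the bounded derived category by the perfect complexes. The same
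holds for graded modules.

For $u=(a,b)\in S$, put
\[
\Sigma u=(b-1,a+n-1),\qquad
H(u)=\{(c,d)\mid a\le c\le b-2,\ b\le d\le a+n-2\}.
\]
Applying Lemma \ref{lem:basic}(3) to two sides, we get an exact sequence
\begin{equation}\label{eq:shift}
0\to M_u\to M_{(b-1,b)}\oplus M_{(a,a+n-1)}\to M_{\Sigma u}\to0 .
\end{equation}
Hence $M_u[1]\cong M_{\Sigma u}$. Note that $\Sigma$ commutes with $g$.

\begin{lemma}\label{lem:stable}
Let $u,v\in S$.
\begin{enumerate}
\item The space $\sHom_\Lambda(M_u,M_v)$ has basis $\{x^k\mid g^kv\in H(u)\}$.
\item The space $\Ext^1_\Lambda(M_v,M_u)$ is one-dimensional if the edges
lifted by $u$ and $v$ cross, and it is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:basic}(2), the morphisms which factor through a
projective module are spanned by the $x^k$ such that $u\le w\le g^kv$ for some
side $w$. The sides $(b-1,b)$ and $(a,a+n-1)$ are $\ge u=(a,b)$, and every side
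$w\ge u$ is greater than or equal to one of them. The elements $\ge u$ which
are greater than or equal to neither form the set $H(u)$.

(2) This space is $\sHom_\Lambda(M_v,M_{\Sigma u})$, and the condition
$\Sigma g^ku\in H(v)$ is the condition $g^ku\prec v$.
\end{proof}

An object $X$ is \emph{cluster tilting} if $\add X$ equals both
$\{Y\mid\Ext^1(X,Y)=0\}$ and $\{Y\mid\Ext^1(Y,X)=0\}$.

\begin{theorem}\label{thm:ct}
The map $\sigma\mapsto T_\sigma$ is a bijection from the triangulations of $P$
to the isomorphism classes of basic cluster tilting objects of $\CM(\Lambda)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:class}, basic objects correspond to sets $\omega$ of edges.
By Lemma \ref{lem:stable}(2), such an object is cluster tilting exactly when
$\omega$ is the set of all edges crossing no member of $\omega$. This says that
$\omega$ is a triangulation.
\end{proof}

\begin{remark}
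For $p<q<s<t<p+n$, Lemma \ref{lem:basic}(3) gives the exchange sequences
\begin{gather*}
0\to M_{(p,s)}\to M_{(p,t)}\oplus M_{(q,s)}\to M_{(q,t)}\to0,\\
0\to M_{(q,t)}\to M_{g(p,q)}\oplus M_{(s,t)}\to M_{g(p,s)}\to0 .
\end{gather*}
In \cite[Section 3.3]{DL}, a cluster character turns them into the Pl\"ucker
relations. We do not repeat that application here.
\end{remark}

\subsection{The equivalence with the cluster category}
Let $A$ be the path algebra of an acyclic quiver, and let $D=\Hom_K(-,K)$. The
\emph{cluster category} $\cc(A)$ is the orbit category of $\Db(A)$ under
$DA[-2]\Lt_A-$. Let $\pi\colon\Db(A)\to\cc(A)$ be the projection, and let
$\Theta=\mathbf{R}\!\Hom_A(DA,A)[2]$ be the inverse of the bimodule complex
$DA[-2]$. We use the following general facts, which hold over any field. For
(1), see \cite{BMRRT,Ke} or \cite[Theorem 1.12]{AIR}. Part (2) is Keller's
universal property \cite{Ke}, in the form of \cite[Theorem A.20]{IO} and
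\cite[Proposition 1.10]{AIR}, written for left modules.

\begin{theorem}\label{thm:univ}
\leavevmode
\begin{enumerate}
\item The category $\cc(A)$ is triangulated and $2$-Calabi-Yau, and $\pi$ is a
triangle functor inducing $\End_A(A)\cong\End(\pi A)$. The object $\pi A$ is
cluster tilting. In particular, every object $X$ lies in a triangle
$X_1\to X_0\to X\to X_1[1]$ with $X_0,X_1\in\add\pi A$.
\item Let $B$ be an Iwanaga-Gorenstein $K$-algebra and $T$ a finitely generated
$(B,A)$-bimodule. Suppose that some morphism $T\to T\Lt_A\Theta$ in the derived
category of bimodules has a cone which is perfect over $B$. Then the functor
$T\Lt_A-\colon\Db(A)\to\Db(B)/\per B$ is isomorphic to $G\pi$ for a triangle
functor $G\colon\cc(A)\to\Db(B)/\per B$.
\end{enumerate}
\end{theorem}

If $n=3$, every edge is a side, so $\sCM(\Lambda)$ is zero, as is the cluster
category of the empty quiver. Assume that $n\ge4$. Up to triangle equivalence,
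$\Db(KQ)$ and $\cc(KQ)$ do not depend on the orientation of $Q$, so we take $Q$
to be $2\to3\to\dots\to n-2$. Then $A=KQ$ is the algebra of upper triangular
matrices indexed by $2,\dots,n-2$. Its columns
$A_2\subset\dots\subset A_{n-2}$ are its indecomposable projective modules, and
we put $A_1=0$.

A $(\Lambda,A)$-bimodule is the same thing as a sequence
$X_2\to\dots\to X_{n-2}$ of $\Lambda$-modules. Put $T_j=M_{(0,j)}$ for
$1\le j\le n-1$, so that $T_1$ and $T_{n-1}$ are projective, and let $T$ be the
bimodule
\[
T_2\subset T_3\subset\dots\subset T_{n-2}.
\]
Thus $T\otimes_AA_j=T_j$ for $2\le j\le n-2$.

\begin{proposition}\label{prop:bimod}
In the derived category of $(\Lambda,A)$-bimodules, there is a morphism
$T\Lt_ADA\to T[2]$ whose cone is perfect over $\Lambda$.
\end{proposition}

\begin{proof}
The trace form identifies the bimodule $DA$ with $\Mat_{n-3}(K)/J$, where $J$
consists of the strictly upper triangular matrices. The $j$-th columns of
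$\Mat_{n-3}(K)$ and of $J$ are the projective modules $A_{n-2}$ and $A_{j-1}$.
Therefore $T\Lt_ADA$ is the bimodule
\[
T_{n-2}\to T_{n-2}/T_2\to\dots\to T_{n-2}/T_{n-3}.
\]
It maps onto the bimodule $N=(T_{n-2}/T_{j-1})_{2\le j\le n-2}$, and the kernel
is the projective $\Lambda$-module $T_1$.

By Lemma \ref{lem:basic}(3) for $(n-2,n-1)$ and $(j-1,n)$, we have
\[
M_{(n-2,n-1)}/M_{(j-1,n-1)}\cong M_{(n-2,n)}/M_{(j-1,n)}
=x^{-1}T_{n-2}/x^{-1}T_{j-1}.
\]
Splicing this with \eqref{eq:shift} for $u=(0,j)$, we obtain exact sequences
\begin{equation}\label{eq:four}
0\to T_j\to M_{(j-1,j)}\oplus M_{(0,n-1)}\to M_{(n-2,n-1)}
\xrightarrow{\ x\ }T_{n-2}/T_{j-1}\to0 .
\end{equation}
Their maps are given by matrices which do not depend on $j$, so they commute
with the inclusions and projections leading from $j$ to $j+1$. Hence they form
an exact sequence of bimodules $0\to T\to Y^0\to Y^1\to N\to0$, in which $Y^0$
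and $Y^1$ are projective over $\Lambda$. It gives a morphism $N\to T[2]$ whose
cone is perfect over $\Lambda$. By the octahedral axiom, the composite
$T\Lt_ADA\to N\to T[2]$ has the same property.
\end{proof}

\begin{theorem}\label{thm:cluster}
The functor $T\Lt_A-$ induces a triangle equivalence
$G\colon\cc(A)\to\sCM(\Lambda)$. In particular, $\sCM(\Lambda)$ is
$2$-Calabi-Yau.
\end{theorem}

\begin{proof}
Apply $-\Lt_A\Theta[-2]$ to the morphism of Proposition \ref{prop:bimod}. Its
cone remains perfect over $\Lambda$, because $\Theta$ is perfect over $A$. So
Theorem \ref{thm:univ}(2) and \eqref{eq:buch} give a triangle functor $G$ with
$G\pi\cong T\Lt_A-$.

Let $2\le i,j\le n-2$. The point $g^k(0,j)$ has negative first coordinate if
$k<0$, and second coordinate at least $n$ if $k>0$. By Lemma
\ref{lem:stable}(1), the inclusion is therefore a basis of
$\sHom_\Lambda(T_i,T_j)$ if $i\le j$, and this space is zero if $i>j$. So $G$
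is fully faithful on $\add\pi A$. Moreover, $\sHom_\Lambda(T,T[1])=0$ by Lemma
\ref{lem:stable}(2).

We now argue as in \cite[Lemma 4.5]{KR}. Let $X\in\cc(A)$, and take the
triangle of Theorem \ref{thm:univ}(1). Then $\Hom(\pi A,X)$ is the cokernel of
$\Hom(\pi A,X_1)\to\Hom(\pi A,X_0)$, and the same is true after applying $G$.
So $G$ is bijective on $\Hom(\pi A,X)$ for every $X$. Using the same triangles
in the first variable and the five lemma, we see that $G$ is fully faithful.

Finally, every edge has a lift $(a,b)$ with $0\le a<b\le n-1$, and Lemma
\ref{lem:basic}(3) gives an exact sequence
\begin{equation}\label{eq:cone}
0\to T_{a+1}\to T_b\oplus M_{(a,a+1)}\to M_{(a,b)}\to0 .
\end{equation}
So $M_{(a,b)}$ is a cone of $T_{a+1}\to T_b$, and it lies in the essential
image of $G$. By Theorem \ref{thm:class}, the functor $G$ is dense.
\end{proof}

\section{Graded Cohen-Macaulay $\Lambda$-modules}

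In this section, we keep track of degrees in the preceding arguments. We grade
$\Lambda$ and the modules $M_u$ by the powers of $x$, and we write
$\CM^\ZZ(\Lambda)$ for the category of graded Cohen-Macaulay modules with
morphisms of degree zero. The module $M_{gu}$ is isomorphic to the degree shift
$M_u(1)$, and the sequences of Lemma \ref{lem:basic}(3) are graded.

If $M$ is graded in Lemma \ref{lem:split}, then $M(a)$ and $L$ are graded
submodules of $M(1)$. So the linear form, the basis of $M(1)$ and the vector
$m$ can all be chosen homogeneous. Hence every object of $\CM^\ZZ(\Lambda)$ is
a direct sum of modules $M_u$ with $u\in S$. Taking degree zero parts in Lemma
\ref{lem:stable}(1) and using \eqref{eq:shift}, we get
\begin{equation}\label{eq:grhom}
\Hom_{\sCM^\ZZ(\Lambda)}(M_u,M_v[k])\cong
\begin{cases}K&\text{if }\Sigma^kv\in H(u),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $n=3$ the category $\sCM^\ZZ(\Lambda)$ is zero, so we again assume that
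$n\ge4$. Recall that an object $X$ of a triangulated category is \emph{tilting}
if $\Hom(X,X[k])=0$ for $k\ne0$ and no proper thick subcategory contains $X$.

\begin{theorem}\label{thm:graded}
\leavevmode
\begin{enumerate}
\item The functor $\Phi=T\Lt_A-\colon\Db(A)\to\sCM^\ZZ(\Lambda)$ is a triangle
equivalence. Its composite with the functor forgetting degrees is isomorphic
to $G\pi$.
\item For every triangulation $\sigma$, the module $T_\sigma$ has a grading
which makes it a tilting object of $\sCM^\ZZ(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $2\le j\le n-2$, the point $\Sigma^k(0,j)$ has negative first
coordinate if $k<0$, and second coordinate at least $n-1$ if $k>0$. By
\eqref{eq:grhom}, the functor $\Phi$ is bijective on $\Hom(A,A[k])$ for all
$k$. As $A$ generates $\Db(A)$, it is fully faithful.

Its essential image is thus a triangulated subcategory. It contains every
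$M_{(0,b)}$, as well as the projective modules $M_{(a+1,a+n)}$. The exact
sequences
\[
0\to M_{(a,a+2)}\to M_{(a,b)}\oplus M_{(a+1,a+2)}\to M_{(a+1,b)}\to0
\qquad(a+2\le b<a+n)
\]
show by induction that it contains every $M_{(a,b)}$ with $a\ge0$. Since
$\Sigma^2$ adds $n-2$ to both coordinates, it contains every $M_u$. So $\Phi$
is dense. The second assertion holds by the construction of $G$.

(2) Some vertex $P_p$ lies on no diagonal of $\sigma$. The proof that $\Phi$ is
an equivalence is unchanged if all points of $S$ are translated by
$(p+1,p+1)$, so we may assume that $p=-1$. Lift the sides arbitrarily, and lift
the diagonals of $\sigma$ to points $(a,b)$ with $0\le a$ and
$a+2\le b\le n-2$. By \eqref{eq:cone}, we have
$M_{(a,b)}\cong\Phi(A_b/A_{a+1})$. With this grading, $T_\sigma\cong\Phi(X)$
for an $A$-module $X$ with $n-3$ pairwise non-isomorphic indecomposable
summands. By (1) and Lemma \ref{lem:stable}(2), we have $\Ext^1_A(X,X)=0$.

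Over a finite dimensional hereditary algebra, a module without
self-extensions is a tilting module as soon as it has as many non-isomorphic
indecomposable summands as there are simple modules \cite{Bo}. It is then a
tilting object of the bounded derived category \cite{Ha}. Hence $X$ is tilting,
and so is $\Phi(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} C. Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem{AIR} C. Amiot, O. Iyama and I. Reiten, \emph{Stable categories of
Cohen-Macaulay modules and cluster categories}, Amer. J. Math. \textbf{137}
(2015). Numbering as in arXiv:1104.3658.

\bibitem{An} L. Andritsch, \emph{The boundary algebra of a
$\mathrm{GL}_m$-dimer}, arXiv:1804.07243.

\bibitem{BKM} K. Baur, A. King and B. Marsh, \emph{Dimer models and cluster
categories of Grassmannians}, Proc. Lond. Math. Soc. \textbf{113} (2016).

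\bibitem{Bo} K. Bongartz, \emph{Tilted algebras}, in: Representations of
algebras (Puebla, 1980), Lecture Notes in Math. \textbf{903}, Springer, 1981.

\bibitem{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov,
\emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204}
(2006).

\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with
relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc.
\textbf{358} (2006).

\bibitem{DL} L. Demonet and X. Luo, \emph{Ice quivers with potential associated
with triangulations and Cohen-Macaulay modules over orders}, Trans. Amer. Math.
Soc. \textbf{368} (2016). Numbering as in arXiv:1307.0676.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type
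classification}, Invent. Math. \textbf{154} (2003).

\bibitem{HI} N. Hanihara and O. Iyama, \emph{Enhanced Auslander-Reiten duality
and Morita theorem for singularity categories}, arXiv:2209.14090.

\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation
theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser.
\textbf{119}, Cambridge Univ. Press, 1988.

\bibitem{IL} O. Iyama and J. Liu, \emph{Triangle equivalences between
Gorenstein tiled orders and incidence algebras of posets}, arXiv:2602.01878.

\bibitem{IO} O. Iyama and S. Oppermann, \emph{Stable categories of higher
preprojective algebras}, Adv. Math. \textbf{244} (2013).

\bibitem{JKS} B. T. Jensen, A. King and X. Su, \emph{A categorification of
Grassmannian cluster algebras}, Proc. Lond. Math. Soc. \textbf{113} (2016).

\bibitem{Ke} B. Keller, \emph{On triangulated orbit categories}, Doc. Math.
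\textbf{10} (2005).

\bibitem{KR} B. Keller and I. Reiten, \emph{Acyclic Calabi-Yau categories},
with an appendix by M. Van den Bergh, Compos. Math. \textbf{144} (2008).

\bibitem{Ne} M. H. A. Newman, \emph{On theories with a combinatorial definition
of ``equivalence''}, Ann. of Math. \textbf{43} (1942).

\bibitem{Pr} M. Pressland, \emph{Calabi-Yau properties of Postnikov diagrams},
arXiv:1912.12475.

\bibitem{Si} D. Simson, \emph{Linear representations of partially ordered sets
and vector space categories}, Gordon and Breach, 1992.

\end{thebibliography}

\end{document}
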